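\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\newcommand{\W}{\mathcal{W}}
\newcommand{\Ra}{\mathcal{R}_\alpha}

\title{A short proof of the rate of empirical\\ incomplete transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Barrio and Matr\'an proved that the optimal incomplete transportation
cost between the uniform law on $[0,1]^d$ and the empirical measure of $n$
points drawn from it is $O_P(n^{-1/d})$ in every dimension. We give a short,
self-contained proof. The cube is subdivided for as long as every piece holds
enough sample points to absorb its own mass, and no mass is moved between
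pieces. The only probabilistic estimate needed is the lower tail of a binomial
variable. The argument covers all dimensions, all exponents $p\geq1$ and all
trimming levels at once, and gives explicit bounds in expectation for every $n$.
\end{abstract}

\section{Introduction}\label{intro}

Let $P$ and $Q$ be probabilities on $\mathbb{R}^d$ and fix $p\geq1$. The
$L_p$-Wasserstein distance between them is given by
\[
\W_p^p(P,Q):=\inf_\tau\int\|x-y\|^p\,d\tau(x,y),
\]
where $\tau$ runs over the couplings of $P$ and $Q$. A measurable map
$\varphi$ whose law under $P$ is $Q$ provides one such coupling, so that
\begin{equation}\label{monge}
\W_p^p(P,Q)\leq\int\|x-\varphi(x)\|^p\,dP(x).
\end{equation}
From now on $P$ is the uniform distribution on $[0,1]^d$ and
$P_n=\frac1n\sum_{i=1}^n\delta_{X_i}$ is the empirical measure of an i.i.d.\
sample $X_1,\ldots,X_n$ from $P$. The order of $\W_p(P_n,P)$ is $n^{-1/2}$ for
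$d=1$, $(\log n/n)^{1/2}$ for $d=2$ and $n^{-1/d}$ for $d\geq3$; see Ajtai,
Koml\'os and Tusn\'ady~\cite{AKT}, Talagrand and Yukich~\cite{TY} and
Talagrand~\cite{Tal}.

In \emph{incomplete} transportation, studied by Caffarelli and
McCann~\cite{CM}, Figalli~\cite{Fig} and \'Alvarez-Esteban et al.~\cite{AE},
more mass is available than has to be delivered. Following~\cite{AE,dBM}, we
describe the surplus by means of trimmings.

\begin{Definition}
Let $\alpha\in(0,1)$. An \emph{$\alpha$-trimming} of a probability $Q$ is a
probability $R$ such that $R(A)\leq Q(A)/(1-\alpha)$ for every Borel set $A$.
We write $\Ra(Q)$ for the collection of these, and
$\W_p(\Ra(Q),P):=\inf_{R\in\Ra(Q)}\W_p(R,P)$.
\end{Definition}

With $m:=n(1-\alpha)$, not necessarily an integer, the trimmings of $P_n$ are
the measures
\begin{equation}\label{weights}
\sum_{i=1}^nb_i\delta_{X_i},\qquad 0\leq b_i\leq\frac1m,\qquad
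\sum_{i=1}^nb_i=1.
\end{equation}
Thus each sample point has capacity $1/m$, and need not be filled. The main
result of del Barrio and Matr\'an~\cite[Theorem 3.5]{dBM} is that this slack
removes the anomaly of dimensions one and two:
\begin{equation}\label{rate}
\W_p(\Ra(P_n),P)=O_P(n^{-1/d})\qquad
\text{for all } d\geq1,\ p\geq1,\ \alpha\in(0,1).
\end{equation}
For $d=1$ they also bound the expected cost from above and
below~\cite[Theorem 3.4]{dBM}. As a consequence of (\ref{rate}) they obtain the
same rate for \emph{incomplete matching}. Here $m$ is an integer,
$Y_1,\ldots,Y_n$ is a second sample from $P$, and the cost is
\begin{equation}\label{matching}
T_{p,\alpha}(n):=\min\frac1m\sum_{l=1}^m\|X_{i_l}-Y_{j_l}\|^p,
\end{equation}
the minimum being over distinct $i_1,\ldots,i_m$ and distinct $j_1,\ldots,j_m$.

The purpose of this paper is to give a simple proof of these results. We show
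that, in every dimension and for every $n\geq1$,
\begin{equation}\label{twosided}
\frac{c_p}{n^{p/d}}\leq E\bigl(\W_p^p(\Ra(P_n),P)\bigr)\leq
\frac{C_{p,d}}{(\alpha^2n)^{p/d}}.
\end{equation}
The idea is that a cube whose sample points have enough capacity to absorb its
mass can be served internally. We keep subdividing while all the pieces have
this property. A large cube survives only if one of its subcubes holds too few
points, and this is exponentially unlikely.

Section~\ref{prelim} discusses earlier arguments and records the easy lower
bound in (\ref{twosided}). Section~\ref{rates} contains the proof of the upper
bound, which uses nothing from Section~\ref{prelim}, and then treats
(\ref{matching}).

We write $\|\cdot\|$ for the Euclidean norm, and $\Pr$ and $E$ for probability
and expectation with respect to the sample. Since the boundary of the cube is a
null set, we work on $[0,1)^d$. By (\ref{weights}), $\W_p(\Ra(P_n),P)$ changes
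by at most $\varepsilon$ when each $X_i$ moves by at most $\varepsilon$; in
particular, it is measurable.

\section{Preliminary results}\label{prelim}

The proof of (\ref{rate}) in~\cite{dBM} begins on the line. There the cost is
computed from quantile functions, and a nearly optimal trimming is built from a
monotone envelope. Its cost is estimated through exponential spacings and
moment bounds for the maximum of a random walk, with separate arguments near the
endpoints. The square is then cut into strips, and the one-dimensional result
is applied to each strip, conditionally on the multinomial occupation numbers.
None of these steps is needed here.

The closest later result that we know is due to
Kanoria~\cite[Theorems 1 and 2]{Kan}. For $p=1$ and every $d$, he shows that
$n$ uniform points can be matched into a proportionally larger uniform sample
at mean distance of order $n^{-1/d}$, even if they arrive one at a time. His
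algorithm serves each point from the smallest dyadic cube around it that still
has unused supply, so demand left over at one scale is passed on to the next.
The usual dyadic bounds for $\W_p$, as in \cite{DSS,FG,WB}, also move mass at
each scale in turn. Our construction has no leftover mass to keep track of: it
uses a single partition, and the transportation inside each cell is arbitrary.

Two other works exploit a surplus in related settings. On the line, Akbarpour
et al.~\cite{AALS} analyze greedy matching by using a random walk to cut the
interval into pieces with excess supply. For a Poisson process on
$\mathbb{R}^d$, Hoffman, Holroyd and Peres~\cite[Theorem 2]{HHP} prove
exponential tails for the distance in the stable allocation with excess
capacity. Their argument is short when $d=1$ or the capacity exceeds the demand
by a factor larger than $2^d$, and in general it relies on a continuity theorem
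for stable allocations.

The device of stopping a dyadic subdivision is that of Calder\'on and
Zygmund~\cite{CZ}. In random matching it has been used by Huesmann, Mattesini
and Otto~\cite{HMO}, who stop just before the density of points leaves
$[\frac12,2]$ and control the size of the cells by Poisson concentration. In
their problem mass must still be exchanged between cells, which they do by
solving Poisson equations. Our rule is a one-sided version of theirs. What we
add is the observation that, with the threshold placed at $1-\alpha$, the
stopped partition is already a solution of the incomplete problem.

The lower bound in (\ref{twosided}) is the standard volume estimate of
quantization theory (see Graf and Luschgy~\cite{GL}), and holds for every
position of the sample.

\begin{Lemma}\label{lower}
If $R$ is a probability concentrated on at most $n$ points, then
$\W_p^p(R,P)\geq2^{-2p-1}n^{-p/d}$.
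\end{Lemma}

\begin{proof}
A ball of radius $r=\frac14n^{-1/d}$ has volume at most $(2r)^d\leq1/(2n)$.
Hence at least half of the mass of $P$ lies at distance $r$ or more from all
the atoms of $R$, and any coupling costs at least $r^p/2$.
\end{proof}

\section{Rates of convergence}\label{rates}

For $k\geq0$, the \emph{dyadic cubes} of side $2^{-k}$ are the $2^{kd}$
half-open cubes of that side which tile $[0,1)^d$. Each is the disjoint union
of $2^d$ dyadic cubes of half the side, its \emph{children}. We write $s(D)$
for the side of $D$ and $N(D)$ for the number of indices $i$ with $X_i\in D$.
Recalling that $m=n(1-\alpha)$, we call a dyadic cube $D$ \emph{good} if
\[
N(D)\geq mP(D),
\]
and \emph{bad} otherwise. Our first lemma is deterministic.

\begin{Lemma}\label{stopping}
For any points $X_1,\ldots,X_n\in[0,1)^d$,
\begin{equation}\label{badsum}
\W_p^p(\Ra(P_n),P)\leq2^{d+p}d^{p/2}\sum_{D\text{ bad}}s(D)^{d+p}.
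\end{equation}
\end{Lemma}

\begin{proof}
Start with the partition consisting of $[0,1)^d$ alone, which is a good cube.
Whenever a cube of the current partition has only good children, replace it by
them. Every good cube contains a sample point, so the partition never has more
than $n$ members, and the process stops. We obtain a partition $\Pi$ into good
cubes, each of which has a bad child.

Cut each $D\in\Pi$ into $N(D)$ slabs of equal volume, and let $\varphi$ send
these to the $N(D)$ sample points in $D$, one slab to each point. Each of these
points receives mass $P(D)/N(D)\leq1/m$, so the law of $\varphi$ under $P$ is
of the form (\ref{weights}). Moreover $\|x-\varphi(x)\|\leq\sqrt d\,s(D)$ for
$x\in D$. By (\ref{monge}),
\begin{equation}\label{cellsum}
\W_p^p(\Ra(P_n),P)\leq d^{p/2}\sum_{D\in\Pi}s(D)^{d+p}.
\end{equation}
Now choose a bad child of each $D\in\Pi$. These children are distinct and have
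half the side of their parents, which gives (\ref{badsum}).
\end{proof}

The probability of being bad is controlled by Chernoff's bound, whose proof we
recall.

\begin{Lemma}\label{chernoff}
For every dyadic cube $D$,
$\Pr(D\text{ is bad})\leq e^{-\alpha^2nP(D)/2}$.
\end{Lemma}

\begin{proof}
The variable $N(D)$ is binomial with mean $\mu=nP(D)$. Since
$1-e^{-\alpha}\geq\alpha-\alpha^2/2$, we have
$Ee^{-\alpha N(D)}=(1-P(D)(1-e^{-\alpha}))^n\leq e^{-\mu(\alpha-\alpha^2/2)}$.
By Markov's inequality,
\[
\Pr\bigl(N(D)<(1-\alpha)\mu\bigr)\leq
e^{\alpha(1-\alpha)\mu}\,e^{-\mu(\alpha-\alpha^2/2)}=e^{-\alpha^2\mu/2}.
\qedhere
\]
\end{proof}

It remains to sum over the scales.

\begin{Theorem}\label{main}
Let $d\geq1$, $p\geq1$ and $\alpha\in(0,1)$, and let $P_n$ be the empirical
measure of $n\geq1$ independent points with the uniform distribution $P$ on
$[0,1]^d$. Then
\[
\frac{c_p}{n^{p/d}}\leq E\bigl(\W_p^p(\Ra(P_n),P)\bigr)\leq
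\frac{C_{p,d}}{(\alpha^2n)^{p/d}},
\]
with $c_p=2^{-2p-1}$ and $C_{p,d}=2^{d+p+1+p/d}\,d^{p/2}\,\Gamma(1+p/d)$. In
particular,
\[
\W_p(\Ra(P_n),P)=O_P(n^{-1/d}).
\]
\end{Theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lower}. Put $a=\alpha^2n/2$. There are
$2^{kd}$ dyadic cubes of side $2^{-k}$, so Lemma~\ref{chernoff} yields
\begin{equation}\label{scales}
E\sum_{D\text{ bad}}s(D)^{d+p}\leq\sum_{k\geq0}2^{-kp}e^{-a2^{-kd}}
\leq2\int_0^\infty pt^{p-1}e^{-at^d}\,dt
=2\,\Gamma(1+p/d)\,a^{-p/d}.
\end{equation}
The second inequality holds because, on $[2^{-k-1},2^{-k}]$, we have
$e^{-at^d}\geq e^{-a2^{-kd}}$ and the integral of $pt^{p-1}$ is
$(1-2^{-p})2^{-kp}\geq2^{-kp}/2$. Lemma~\ref{stopping} and (\ref{scales}) give
the upper bound, and the last assertion follows from Markov's inequality.
\end{proof}

This proves both Theorem 3.4 and Theorem 3.5 of~\cite{dBM}, and supplies the
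bound in expectation for $d\geq2$, which is mentioned there without proof. The
dependence on $\alpha$ is not sharp in general: for $d\geq3$ the classical rate
gives a bound that does not involve $\alpha$.

We finish with incomplete matching. In~\cite{dBM} its rate is deduced from
(\ref{rate}) by the triangle inequality and the total unimodularity of a linear
program. The stopped partition produces a matching directly.

\begin{Theorem}
If $m=n(1-\alpha)$ is an integer, then
$E(T_{p,\alpha}(n))\leq2C_{p,d}(\alpha^2n)^{-p/d}$. In particular,
$(T_{p,\alpha}(n))^{1/p}=O_P(n^{-1/d})$.
\end{Theorem}

\begin{proof}
Call a cube good if it is good for both samples, and bad otherwise. This at
most doubles the bound in Lemma~\ref{chernoff}, and hence that in
(\ref{scales}). Construct $\Pi$ as in Lemma~\ref{stopping} and list its cubes
as $D_1,\ldots,D_r$, with sides $s_1\leq\cdots\leq s_r$. Set $v_0=0$ and
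\[
v_j=m\bigl(P(D_1)+\cdots+P(D_j)\bigr),\qquad
m_j=\lceil v_j\rceil-\lceil v_{j-1}\rceil,\qquad j=1,\ldots,r.
\]
Then $\sum_jm_j=m$ and $0\leq m_j\leq\lceil mP(D_j)\rceil$. Since $D_j$ is
good, it contains at least $m_j$ points of each sample, and we match $m_j$
pairs inside it. The numbers $e_j=\lceil v_j\rceil-v_j$ are nonnegative and
$e_0=e_r=0$, so
\[
\sum_{j=1}^r\bigl(m_j-mP(D_j)\bigr)s_j^p
=\sum_{j=1}^r(e_j-e_{j-1})s_j^p
=\sum_{j=1}^{r-1}e_j(s_j^p-s_{j+1}^p)\leq0.
\]
Therefore
\[
T_{p,\alpha}(n)\leq\frac{d^{p/2}}m\sum_{j=1}^rm_js_j^p
\leq d^{p/2}\sum_{D\in\Pi}s(D)^{d+p}.
\]
This is the right-hand side of (\ref{cellsum}), and we conclude as before by
passing to bad children and taking expectations.
\end{proof}

\end{document}
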